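# The impedance spectrum determines a generic cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider cells bounded by thin resistive membranes, in dimensions two and three. It is proved that a generic smooth cell is determined up to congruence by one scalar function of frequency, the trace of its membrane polarization tensor. Uniqueness holds among all cells of class $C^{2,\eta}$, with no assumption of convexity, symmetry, topology or proximity. The same data determine the concentration of a dilute suspension, whatever the orientations of the cells. For a generic periodic tissue, at any volume fraction, the trace of the effective admittivity determines the number of cells in a period and the shape of each. Genericity is meant in the sense of Baire, for the $C^\infty$ topology.

Mathematics Subject Classification: 35R30, 35B27, 58J50.

## 1 Introduction

Cell membranes store charge, and this makes the effective admittivity of a tissue depend on frequency. Impedance spectroscopy measures this dependence in order to learn about cells that are much too small to be resolved. Its basic mathematical question is whether the measured curve determines the cells.

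Ammari, Garnier, Giovangigli, Jing and Seo [3] homogenized the thin membrane model in the plane and expressed the response of a dilute suspension through a membrane polarization tensor. They observed numerically that its relaxation times separate disks from ellipses, and single cells from groups of two or three. On this basis they proposed to identify microstructures from spectra. Related computations for particular shapes appear in [13, 15], and multifrequency polarization tensors are used for shape classification in [1].

These works do not prove that the shape is determined. In inverse homogenization, Cherkaev [8] showed that the spectral measure of a two-phase composite can be recovered, which leaves open which geometries share a measure. Griesmaier and Hanke [9] studied planar polarization tensors as functions of the contrast. The known uniqueness theorems for general inclusions use spatially resolved data: all generalized polarization tensors [4], or multifrequency voltages along a boundary [5]. Homogenization destroys such data. For the planar Neumann–Poincaré spectrum, Ammari and Colbrook [2] recently obtained counterexamples to uniqueness, together with uniqueness in prescribed finite-dimensional families near the disk. Counterexamples also exist for the Steklov spectrum [12].

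In this paper we prove that the impedance spectrum determines a generic cell among all competitors. To our knowledge, this is the first such theorem for a homogenized coefficient.

The idea is to decorate the membrane with very small corrugations. Their quadratic interactions produce a component along the normal, which a competitor cannot cancel by adding further corrugations. This forces the competitor to distribute its own corrugations in the same way, and yields a measure-preserving map between the two membranes. Wave propagation along geodesics then shows that the map is a rigid motion. We borrow Nash's decomposition of a metric into rank-one terms [14], and Tartar's use of conservation laws to obtain strong convergence [16].

Section 2 describes the model and states the results. Section 3 contains a shape expansion and a priori estimates. In section 4 we study corrugated membranes, and in section 5 we identify the competitor. Section 6 discusses the limits of the result. Two technical proofs are given in the appendices.

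## 2 Problem settings and main results

### 2.1 Configurations of membranes

Let $d\in\{2,3\}$ and $m=d-1$. The ambient space $X$ is $\mathbb R^d$ in the dilute case and $\mathbb R^d/\mathbb Z^d$ in the periodic case. A *configuration* is a compact embedded hypersurface $\Gamma\subset\mathbb R^d$ without boundary, contained in $(0,1)^d$ in the periodic case. Its connected components are the *membranes*, and $n$ is their outward unit normal.

Let $\mathcal M$ be the space of smooth configurations with the $C^\infty$ topology. The configurations near $\Sigma\in\mathcal M$ are the normal graphs
$$\Sigma[g]=\{x+g(x)n(x):x\in\Sigma\}$$
with $g$ small. This is a second countable Baire space, in which real analytic configurations are dense.

We call $\Gamma'$ a *$c$-fold multiple* of $\Gamma$ if it consists of $c$ congruent copies of each membrane of $\Gamma$. Congruences include reflections.

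### 2.2 Electrical model

As in [3], the fluid on both sides of a membrane has admittivity $k_0=\sigma_0+i\omega\epsilon_0$. The membrane has thickness $\delta$ and admittivity $k_m=\sigma_m+i\omega\epsilon_m$. The potential is harmonic off $\Gamma$, its normal derivative is continuous, and
$$u|_+-u|_-=\alpha\,\partial_nu,\qquad \alpha=\alpha(\omega)=\delta k_0/k_m .$$
The material constants are positive, so $\operatorname{Re}\alpha>0$. We assume $\sigma_0\epsilon_m\ne\sigma_m\epsilon_0$, which says that $\alpha$ depends on $\omega$.

For $\phi\in H^{1/2}(\Gamma)$, the double layer potential $\mathcal D\phi$ minimizes $\int_{X\setminus\Gamma}|\nabla U|^2$ subject to $U|_--U|_+=\phi$. The minimum is the quadratic form of the operator $\mathcal L_\Gamma=\partial_n\mathcal D$. The membrane polarization tensor is
$$M_\Gamma(\alpha)_{ij}=-\alpha\int_\Gamma n_j\,(I+\alpha\mathcal L_\Gamma)^{-1}[n_i]\,ds .$$

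In the periodic case the effective admittivity is exactly $K^*=k_0(I+M_\Gamma)$. This is computed in [3, §5.1], and the computation is the same for $d=3$.

For a dilute suspension with number density $\nu$, the first-order law is $k_0(I+\nu\overline M)$, where $\overline M$ is the average of $M_\Gamma$ over the orientations of the cells. We call $\nu\operatorname{tr}M_\Gamma(\alpha(\omega))$ the *dilute spectrum*. It does not depend on the orientations.

### 2.3 Main results

**Theorem 2.1.** *There is a dense $G_\delta$ set $\mathcal G\subset\mathcal M$ with the following property. Let $\Gamma\in\mathcal G$, let $\Gamma'$ be any configuration of class $C^{2,\eta}$ with $0<\eta<1$, and let $c>0$. Suppose that*
$$\operatorname{tr}M_{\Gamma'}(\alpha)=c\operatorname{tr}M_\Gamma(\alpha)\tag{2.1}$$
*on a subset of $\{\operatorname{Re}\alpha>0\}$ with an accumulation point there. Then $c$ is an integer and $\Gamma'$ is a $c$-fold multiple of $\Gamma$.*

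**Corollary 2.2.** *Let $\Gamma\in\mathcal G$, and let the data be given on any interval of frequencies.*

(i) *If $\Gamma$ is connected, its dilute spectrum determines the number density, and the cell up to congruence, among all suspensions of congruent cells with a connected $C^{2,\eta}$ membrane.*

(ii) *If in (i) the thickness $\delta$ is also unknown, the dilute spectrum determines the volume fraction, and the cell up to similarity.*

(iii) *In the periodic case, $\operatorname{tr}K^*$ determines the number of membranes in a period, and each of them up to congruence, among all $C^{2,\eta}$ configurations.*

*Proof.* In (i) both configurations are connected, so $c=1$. For (ii), apply (i) after using the scaling law $M_{\Gamma'}(\alpha/s)=s^{-d}M_{s\Gamma'}(\alpha)$. Statement (iii) is the case $c=1$ of the theorem. ∎

## 3 Analysis of the problem

From now on, integrals and norms on a configuration refer to the area **normalized to total mass one**. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|$ when $p=2$. On a configuration, $\nabla$ and $\Delta$ are tangential. Operators act componentwise on $\mathbb R^d$-valued functions.

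### 3.1 The relaxation measure

Put $P=2\mathcal L_\Gamma$, and define a probability measure on $[0,\infty)$ by
$$\int F\,d\mu_\Gamma=\langle F(P)n,n\rangle .$$
If $|\Gamma|$ is the total area, then
$$\operatorname{tr}M_\Gamma(\alpha)=-\alpha|\Gamma|\int\frac{d\mu_\Gamma(\lambda)}{1+\alpha\lambda/2}.$$
By analytic continuation and uniqueness of Stieltjes transforms, (2.1) is equivalent to
$$\mu_{\Gamma'}=\mu_\Gamma,\qquad |\Gamma'|=c|\Gamma|.$$
The variational definition of $\mathcal L_\Gamma$ shows that $\mu_\Gamma$ is weakly continuous under $C^2$ convergence of $\Gamma$.

### 3.2 Semiclassical tools

On a smooth configuration, $P$ is a classical pseudodifferential operator of order one with principal symbol $|\xi|$. In particular $P^2+\Delta$ has order one. The traces of $\mathcal D\phi$ are $\mathcal K\phi\pm\phi/2$, where $\mathcal K$ has order $-1$. See [18, Ch. 7, §11].

A *cutoff* is a smooth function on $[0,\infty)$ that is constant near $0$ and near $\infty$. Let $w_h$ be a family of functions, polynomially bounded in $1/h$. We say that it *lives on* a compact set $W$ if $\chi(hP)w_h=O(h^\infty)$ in $C^\infty$ for each cutoff $\chi$ vanishing near $W$.

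We use the following standard facts, as well as geometric optics, Egorov's theorem and semiclassical measures; see [17, Chs. VIII, XII] and [19]. All of them hold uniformly on compact subsets of $\mathcal M$.

* **(F1)** Let $B$ be a classical pseudodifferential operator of order $k$. If the cutoffs $\chi_1,\chi_2$ have disjoint supports, then $\chi_1(hP)B\chi_2(hP)=O(h^\infty)$ between any Sobolev spaces. If $k\in\{0,1\}$, then $[\chi(hP),B]=O(h^{1-k})$ on $L^2$.
* **(F2)** Living on $W$ means having semiclassical wavefront set in $\{|\xi|\in W\}$. Hence, if $w$ lives on $W$ and $w'$ on $[0,s]$, then $ww'$ lives on $W+[-s,s]$.
* **(F3)** The projector $\mathbf 1_{[\lambda,\lambda+1)}(P)$ has norm at most $C(1+\lambda)^{(m-1)/2}$ from $L^2$ to $L^\infty$ [11].

### 3.3 A second-order shape expansion

We identify $\Sigma[g]$ with $\Sigma$, and write $P_g$ and $n_g$ for its operator and normal.

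**Lemma 3.1.** *Let $\Sigma$ range over a compact subset of $\mathcal M$, let $\|g\|_{C^2}$ be small, and let $0<h\le1$. For every cutoff, $\chi(hP_g)-\chi(hP)=O(\|g\|_{C^2})$ on $L^2$.*

*For each $N$ there is an operator $T$, with $T+\nabla$ pseudodifferential of order zero, such that for cutoffs vanishing near $0$ we have in $L^2$*
$$\chi(hP_g)n_g=\chi(hP)Tg+O(\|g\|_{C^2}^2+h^N),\tag{3.1}$$
$$\begin{aligned}\chi(hP_g)n_g={}&\chi(hP)Tg-\tfrac12\,n\,\chi(hP)|\nabla g|^2\\&+O\big(\|g\|_\infty\|g\|_{H^1}+h^{1/2}\|g\|_{W^{1,4}}^2+\|g\|_{C^2}^3+h^N\big).\end{aligned}\tag{3.2}$$
*If $\chi'$ is supported in a fixed compact subset of $(0,\infty)$, the constants are $O(\|\chi\|_{C^{10}})$.*

*Proof. Step 1: Expansion of $P_g$.* Extend $x\mapsto x+g(x)n(x)$ to a diffeomorphism of $X$ by cutting off the displacement along the normals. The Dirichlet integral pulls back to $\int_X(I+\mathbf b)\nabla U\cdot\nabla U$. The matrix $\mathbf b$ is supported near $\Sigma$. It is an analytic function of $(g,\nabla g)$ at the nearest point of $\Sigma$, and vanishes when these do.

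Let $E\phi$ be the gradient of $\mathcal D\phi$ off $\Sigma$, and let $\Pi$ be the orthogonal projection of $L^2(X)^d$ onto gradients. Then $\Pi E=0$, and the minimizing field is $(I+\Pi\mathbf b)^{-1}E\phi$. Therefore
$$J_gP_g=P+2E^*\mathbf b(I+\Pi\mathbf b)^{-1}E .$$
Here $E^*$ is the adjoint for the unnormalized area, and $J_g=1+Hg+O(g^2+|\nabla g|^2)$ is the ratio of the area elements, with $H=\operatorname{div}n$.

Thus $P_g=P+P_1+P_2+\cdots$ is analytic in $g\in C^2$, as an operator $H^{1/2}\to H^{-1/2}$. The projection $\Pi$ is a matrix of second-order Riesz transforms, so it is bounded on $L^4$. Also $\|E\phi\|_\infty\le C\|\phi\|_{C^2}$, and functions in $W^{1,4}$ are multipliers on $H^{-1/2}$ because $m\le2$. Hence
$$\|P_2\phi\|_{H^{-1/2}}\le C\|g\|_{W^{1,4}}^2\|\phi\|_{C^2}.\tag{3.3}$$

By Hadamard's formula, the first variation of the minimal energy is $\int g(|\nabla U_-|^2-|\nabla U_+|^2)\,ds$, where $U_\pm$ are the traces of $\mathcal D\phi$. The terms with normal derivatives cancel. It follows that
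$$P_1=2\nabla^*g\nabla\mathcal K+2\mathcal K^*\nabla^*g\nabla-HgP.\tag{3.4}$$
In particular, for smooth $\phi$, the map $g\mapsto P_1\phi$ is pseudodifferential of order one.

*Step 2: Taylor remainders.* The Helffer–Sjöstrand formula writes $\chi(hP_g)-\chi(\infty)$ as an integral of $(hP_g-z)^{-1}$ against a compactly supported weight of size $O(\|\chi\|_{C^{10}}|\operatorname{Im}z|^9)$. The negative powers of $|\operatorname{Im}z|$ in the bounds below are absorbed by this weight, and we omit them.

Let $\mathcal H$ be $H^{1/2}$ with the norm $\|w\|+h^{1/2}\|w\|_{H^{1/2}}$. By self-adjointness the resolvent is bounded $\mathcal H^*\to\mathcal H$, and $hP_g:\mathcal H\to\mathcal H^*$ is analytic in $g$. Both statements are uniform in $h$. This gives the first assertion, and bounds the Taylor remainders of $\chi(hP_g)n_g$ of orders two and three by $C\|g\|_{C^2}^2$ and $C\|g\|_{C^2}^3$.

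It remains to compute the terms of order at most two. We use
$$n_g=n-\nabla g-\tfrac12|\nabla g|^2n+O(|g||\nabla g|+|\nabla g|^3).$$
The term of order zero is $O(h^\infty)$, because $n$ is smooth.

*Step 3: The linear term.* On an eigenfunction $P\phi=\lambda\phi$, the first variation of $\chi(hP_g)$ equals
$$\frac{\chi(hP)-\chi(h\lambda)}{P-\lambda}\,P_1\phi .$$
Suppose that $\chi=0$ on $[0,2s_0]$, and expand $n$ in eigenfunctions. Those with $h\lambda\ge s_0$ contribute $O(h^\infty)$. For the others, expand $(P-\lambda)^{-1}$ in powers of $\lambda/P$. This gives (3.1), with
$$Tg=-\nabla g+\sum_{k<N}P^{-k-1}P_1P^kn$$
and $P^{-1}=0$ on $\ker P$.

*Step 4: The quadratic term.* Put $R=(hP-z)^{-1}$. The operators $h\nabla R$ and $\nabla\mathcal K$ are bounded on $L^2$, so (3.4) gives $\|R\,hP_1R\|\le C\|g\|_\infty$. Since $Rn$ is bounded in $C^\infty$,
$$\|R\,hP_1R\,\nabla g\|+\|R\,hP_1R\,hP_1Rn\|\le C\|g\|_\infty\|g\|_{H^1}.$$
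Moreover $R=O(h^{-1/2})$ from $H^{-1/2}$ to $L^2$, so (3.3) gives $\|R\,hP_2Rn\|\le Ch^{1/2}\|g\|_{W^{1,4}}^2$. The only remaining term is $\chi(hP)$ applied to the quadratic part of $n_g$. Commuting $\chi(hP)$ with $n$ by (F1), we obtain (3.2). ∎

The operator $T$ has a left parametrix of order $-1$. If $\chi$ and $\tilde\chi$ vanish near $0$, and $\tilde\chi=1$ near $\operatorname{supp}\chi$, then (F1) gives
$$\|\chi(hP)g\|\le Ch\|\tilde\chi(hP)Tg\|+O(h^\infty)\|g\|.\tag{3.5}$$

### 3.4 A priori estimates

A *bounded class* is a set
$$\mathcal C=\{\Sigma_0[g]:\ \|g\|_{C^{2,\eta}}\le N_0,\ \|g\|_\infty\le\varepsilon_0\},$$
where $\Sigma_0\in\mathcal M$ has a tubular neighborhood of radius $10\varepsilon_0$, contained in $(0,1)^d$ in the periodic case. Such a class is compact in $C^2$. The next lemma is proved in Appendix A.

**Lemma 3.2.** *Let $\Gamma\in\mathcal M$ and let $\mathcal C$ be a bounded class.*

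(i) *The set $\mathcal I=\{\Sigma\in\mathcal C:\mu_\Sigma=\mu_\Gamma\}$ is a compact subset of $\mathcal M$.*

(ii) *Let $h\to0$ along a sequence, and let $f_h\in C^\infty(\Gamma)$ satisfy $\|f_h\|_{C^8}\le\rho_h$, with $0<\rho_h=o(h)$. Suppose that $\Gamma_h'\in\mathcal C$ has the same measure as $\Gamma[f_h]$. Then, along a subsequence, $\Gamma_h'=\Sigma_h[g_h]$, where $\|g_h\|_{C^2}\le C\rho_h/h$ and $\Sigma_h$ converges in $\mathcal M$ to an element of $\mathcal I$.*

## 4 Corrugated membranes

In this section and in §§5.1–5.4 we fix $\Gamma\in\mathcal M$ and a bounded class $\mathcal C$, and we assume:

**(H)** *Every configuration in some neighborhood of $\Gamma$ has the same measure $\mu$ as some element of $\mathcal C$.*

Our goal is to show that $\mathcal C$ contains a multiple of $\Gamma$ when $\Gamma$ is analytic.

### 4.1 Oscillating perturbations

A *beam* $b=(a,\varphi)$ is a pair of real smooth functions on $\Gamma$ with $|\nabla\varphi|=1$ near $\operatorname{supp}a$. We put $e=\nabla\varphi$ and $A_b=a^2e\otimes e$.

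Let $\mathcal F$ be a finite set of beams and let $q\ge10$ be an integer. Form a finite list $b_j=(a_j,\varphi_j)$, $j\ge1$, in which each element of $\mathcal F$ occurs exactly $q$ times. Set $\kappa_j=q^j$, $h_j=h/\kappa_j$, and
$$u_j^0=\sqrt2\,a_j\cos(\varphi_j/h_j),\qquad v_j^0=h_j\nabla u_j^0,\qquad f=h^r\sum_j\kappa_j^{-1}h_ju_j^0 .$$
The function $u_j^0$ lives on $\{\kappa_j\}$.

Below, $\ell$ is an absolute exponent that may increase from line to line. We fix $r$ much larger than $\ell$, and so large that $\Gamma[f]$ lies in the neighborhood of (H) for small $h$. Let $\Gamma_h'\in\mathcal C$ have the same measure as $\Gamma[f]$. Constants in $O(\cdot)$ may depend on $\mathcal F$, $q$ and $r$.

### 4.2 The competitor is corrugated

**Proposition 4.1.** *Along a sequence $h\to0$ we have $\Gamma_h'=\Sigma_h[g]$, where $\Sigma_h$ converges in $\mathcal M$ to an element of $\mathcal I$, $\|g\|_{C^2}=O(h^{r-\ell})$, and*
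$$g=h^r\sum_j\kappa_j^{-1}h_ju_j+O(h^{r+1})\quad\text{in }C^1.\tag{4.1}$$
*Each $u_j$ is real and lives on $\{\kappa_j\}$. Put $v_j=h_j\nabla u_j$ and $w_j=\frac12h_j(\Delta+h_j^{-2})u_j$. Then $\|u_j\|$ and $\|v_j\|$ tend to $\|a_j\|$, and*
$$\|u_j\|_\infty=O(h^{-1/2}),\qquad \limsup\|w_j\|\le\|e_j\cdot\nabla a_j\|+C_{\varphi_j}\|a_j\|,\tag{4.2}$$
$$\langle e^{-itP}v_j,v_j\rangle_{\Sigma_h}=\langle e^{-itP}v_j^0,v_j^0\rangle_\Gamma+o(1)\qquad(t\in\mathbb R).\tag{4.3}$$
*The constant $C_\varphi$ depends only on $\varphi$, $\Gamma$ and $\mathcal I$.*

*Proof. Step 1: Removal of the low wavenumbers.* Take $h$ dyadic. Lemma 3.2 gives $\Sigma_h$ and $g$ with $\|g\|_{C^2}=O(h^{r-\ell})$. Apply (3.1) to both configurations at a scale $1/\Lambda\le1$. Their measures coincide, and the area elements change by factors $1+O(h^{r-\ell})$. Hence, for cutoffs vanishing near zero,
$$\|\chi(P/\Lambda)Tg\|_{\Sigma_h}=\|\chi(P/\Lambda)Tf\|_\Gamma+O(h^{2r-\ell}+\Lambda^{-N}).\tag{4.4}$$
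Since $Tf$ lives on $\{\kappa_1,\kappa_2,\dots\}$, it follows from (3.5) that
$$\|\chi(hP)g\|=O(h^{2r-\ell})\tag{4.5}$$
whenever $\chi$ vanishes near $0$ and near every $\kappa_j$. In the same way, the Littlewood–Paley pieces $g_\Lambda$ of $g$ with respect to $P$, for dyadic $\Lambda\le1/h$, satisfy
$$\|g_\Lambda\|\le C_N(\Lambda^{-N}+h^{2r-\ell})\quad\text{for every }N.$$

Let $g^\flat$ be the sum of those pieces whose norm exceeds $h^{2r-\ell-1}$. For small $h$ these pieces satisfy $\|g_\Lambda\|\le2C_N\Lambda^{-N}$. So $g^\flat$ is bounded in $C^\infty$, and it is $O(h^{r-\ell})$ in $C^4$.

Replace $\Sigma_h$ by $\Sigma_h[g^\flat]$, which has the same limit in $\mathcal M$. The new graph function is still $O(h^{r-\ell})$ in $C^2$, and it equals $g-g^\flat+O(h^{2r-\ell})$ uniformly. By Lemma 3.1, the operators $\chi(hP)$ change by $O(h^{r-\ell})$. After this replacement, (4.5) therefore holds for **every** cutoff vanishing near the $\kappa_j$, and (4.4) remains valid.

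*Step 2: Decomposition.* Define $u_j$ by
$$h^r\kappa_j^{-1}h_ju_j=\mathbf 1_{\{|hP-\kappa_j|\le\tau_h\}}\,g,$$
where $\tau_h\to0$ sufficiently slowly. The remainder in (4.1) is $O(h^{2r-\ell})$ in $L^2$ and $O(h^{r-\ell})$ in $C^2$. By interpolation it is $O(h^{4r/3-\ell})$ in $C^1$. This proves (4.1).

*Step 3: Comparison within a band.* Let $F$ be a smooth function on $\mathbb R$ whose derivatives of positive order are bounded. Let $\chi_j$ equal one near $\kappa_j$ and have small support. Use (4.4) with $\Lambda=1/h$, $N=2r$ and
$$\chi(s)=\chi_j(s)F\big((s-\kappa_j)/h\big).$$
The $C^{10}$ norm of this cutoff is $O(h^{-10})$, so
$$\|F(P-h_j^{-1})\,h_jTu_j\|=\|F(P-h_j^{-1})\,h_jTu_j^0\|+O(h^{r-\ell}).$$
The right side is bounded. Take $F=1$ and $F(s)=s$, and apply the parametrix of $T$, whose commutator with $P$ has order $-1$. We get
$$\|u_j\|+\|(P-h_j^{-1})u_j\|=O(1).$$
With (F3) and the Cauchy–Schwarz inequality, this gives the $L^\infty$ bound. It also allows us to replace $T$ by $-\nabla$ at a cost $O(h)$:
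$$\|F(P-h_j^{-1})v_j\|=\|F(P-h_j^{-1})v_j^0\|+o(1).\tag{4.6}$$
The choices $F(s)^2=1$, $2+\cos ts$ and $2+\sin ts$ give the limits of the norms and (4.3).

Finally, $P^2+\Delta$ and $[P,\nabla]$ have order one, and $u_j$ lives on $\{\kappa_j\}$. Hence
$$\|w_j\|\le\|(P-h_j^{-1})v_j\|+C\|u_j\|+o(1),$$
with $C$ depending only on $\mathcal I$. On $\Gamma$, the symbolic expansion gives
$$\|(P-h_j^{-1})v_j^0\|\le\|e_j\cdot\nabla a_j\|+C_{\varphi_j}\|a_j\|+o(1).$$
Now (4.6) with $F(s)=s$ completes the proof of (4.2). ∎

Expanding $\Delta(u_ju_l)$ and using (4.2), we obtain the product formula
$$v_j\cdot v_l=\frac{\kappa_j^2+\kappa_l^2-h^2P^2}{2\kappa_j\kappa_l}\,(u_ju_l)+O(h^{1/2})\quad\text{in }L^2.\tag{4.7}$$
For $l=j$ it gives $\|v_j\|_4^2\le2\|u_j\|_4^2+o(1)$.

### 4.3 Quadratic interactions

The next result says that the corrugations of the competitor cannot concentrate, and cannot overlap more than those of $\Gamma[f]$.

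**Proposition 4.2.** *Let $q$ exceed an absolute constant. There is $C_{\mathcal F}$, independent of $q$, such that*
$$\limsup_{h\to0}\big(\|u_j\|_4+\|v_j\|_4\big)\le C_{\mathcal F},\tag{4.8}$$
$$\limsup_{h\to0}\|v_j\cdot v_l\|\le\langle A_{b_j},A_{b_l}\rangle^{1/2}+C_{\mathcal F}/q\qquad(l\ne j).\tag{4.9}$$

*Proof. Step 1: The normal component.* Put
$$\mathcal N=1+\max_j\|u_j\|_4^2,\qquad Z=\Big|\sum_j\kappa_j^{-1}v_j\Big|^2,$$
and define $Z^0$ in the same way from the $v_j^0$. Let $\psi\in C_c^\infty(0,\infty)$ vanish near all the $\kappa_j$. By (4.1) and (4.2),
$$\|g\|_\infty\|g\|_{H^1}=O(h^{2r+1/2}),\qquad \|g\|_{W^{1,4}}^2=O(h^{2r}\mathcal N).$$
So (3.2), with $N=3r$, gives
$$\begin{aligned}h^{-2r}\psi(hP_f)n_f&=-\tfrac12n\,\psi(hP)Z^0+O(h^{1/2}),\\ h^{-2r}\psi(hP_g)n_g&=h^{-2r}\psi(hP)Tg-\tfrac12n\,\psi(hP)Z+O(h^{1/2}\mathcal N).\end{aligned}$$
The norms of the two left sides agree up to $O(h)$. Hence $\psi(hP)Tg=O(h^{2r}\mathcal N)$ for all such $\psi$. By (3.5), $\psi(hP)g=O(h^{2r+1}\mathcal N)$ for all such $\psi$.

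Since $n\cdot\nabla=0$, the operator $n\cdot\psi(hP)T$ is bounded on $L^2$ uniformly in $h$, by (F1). Inserting a slightly larger cutoff in front of $g$, we get $n\cdot\psi(hP)Tg=O(h^{2r+1}\mathcal N)$. The normal component of the second expansion now yields
$$\|\psi(hP)Z\|\le\|\psi(hP)Z^0\|+O(h^{1/2}\mathcal N).\tag{4.10}$$

*Step 2: Absence of concentration.* By (F2), $|v_i|^2$ lives on $[0,2\kappa_i]$, and $v_i\cdot v_l$ lives on $[\kappa_i-\kappa_l,\kappa_i+\kappa_l]$ when $l<i$. Fix $\psi_0\in C_c^\infty(1.7,2.3)$, with values in $[0,1]$, equal to one on $[1.8,2.2]$. The window $\psi=\psi_0(\cdot/\kappa_j)$ sees only the terms $|v_i|^2$ with $i\ge j$. Multiplying (4.10) by $\kappa_j^2$ gives
$$\|\psi_0(h_jP)|v_j|^2\|\le C_{\mathcal F}+Cq^{-2}\mathcal N+o(\mathcal N),$$
with $C$ absolute.

On the support of $\psi_0$ we have $|1-s^2/2|\ge0.4$. By (4.7), the same bound therefore holds for $\|\psi_0(h_jP)u_j^2\|$, with larger constants. By Lemma B.1 it holds for $\|u_j\|_4^2$. Taking the maximum over $j$ and absorbing $\mathcal N$ proves (4.8).

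*Step 3: Pairs.* Let $l<j$, and put $\kappa_0=1$. Take $0\le\psi\le1$, equal to one on $\{2\kappa_{l-1}\le|s-\kappa_j|\le2\kappa_l\}$ and supported in $\{\kappa_{l-1}<|s-\kappa_j|<3\kappa_l\}$.

Besides $v_j\cdot v_l$, this window sees only the terms $v_j\cdot v_i$ with $l<i<j$, and $|v_i|^2$ with $i\ge j$. The sum of their coefficients in $Z$ is at most $C/q$ times the coefficient of $v_j\cdot v_l$. So (4.8) and (4.10) give
$$\|\psi(hP)(v_j\cdot v_l)\|\le\|v_j^0\cdot v_l^0\|+C_{\mathcal F}/q+o(1).$$
The rest of $v_j\cdot v_l$ lives on $\{|s-\kappa_j|\le2\kappa_{l-1}\}$. There the multiplier in (4.7) is at most $4/q$ in modulus, so this part has norm at most $C_{\mathcal F}/q+o(1)$.

Finally, $\|v_j^0\cdot v_l^0\|^2\to\langle A_{b_j},A_{b_l}\rangle$, because the phases $\kappa_j\varphi_j\pm\kappa_l\varphi_l$ have no critical points on the support of $a_ja_l$. ∎

## 5 Identification of the membranes

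### 5.1 Passage to the limit

We let $h\to0$, then $q\to\infty$, and then let $\mathcal F$ increase through all finite sets of beams. Each limit is taken along an ultrafilter, and $\lim$ denotes the iterated limit. Thus every family in a compact Hausdorff space converges.

By Lemma 3.2(i), $\Sigma=\lim\Sigma_h$ exists in $\mathcal M$ and belongs to $\mathcal I$. We identify $\Sigma_h$ with $\Sigma$ by normal projection. We write $B\simeq B'$ if $\lim\|B-B'\|=0$.

For each beam $b$, define
$$B_b=\frac1q\sum_{b_j=b}v_j\otimes v_j,\qquad \pi_b=\frac1q\sum_{b_j=b}\pi_j,\qquad \pi_j=\tfrac12(|v_j|^2-u_j^2).$$
Since $\langle v_j\otimes v_j,v_l\otimes v_l\rangle=\|v_j\cdot v_l\|^2$, Propositions 4.1 and 4.2 give
$$B_b\ge0,\qquad\lim\int\operatorname{tr}B_b=\int\operatorname{tr}A_b,\qquad\lim\langle B_b,B_{b'}\rangle\le\langle A_b,A_{b'}\rangle.\tag{5.1}$$
The case $b=b'$ is included, because the terms with $j=l$ contribute at most $C_{\mathcal F}/q$.

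Direct differentiation gives the conservation law
$$\operatorname{div}(B_b-\pi_bI)=\frac2q\sum_{b_j=b}w_jv_j,\tag{5.2}$$
where $I$ is the identity of the tangent space. By (4.7), $\pi_j=-\frac14h_j^2P^2(u_j^2)+o(1)$. Since $\pi_l$ lives on $[0,2\kappa_l]$, we have $|\langle\pi_j,\pi_l\rangle|\le C_{\mathcal F}q^{-2}+o(1)$ for $l<j$. Together with (4.8), this shows that $\pi_b\simeq0$.

### 5.2 A measure-preserving map

**Proposition 5.1.** *There is $\Theta\in H^1(\Sigma;\mathbb R^d)$, with values in $\Gamma$, that carries normalized area to normalized area and satisfies*
$$\int|d\Theta|^2\le m,\qquad \operatorname{tr}B_b\simeq a^2\circ\Theta\quad\text{for every beam }b=(a,\varphi).\tag{5.3}$$

*Proof. Step 1: Equality in (5.1).* Every smooth positive definite tensor field on $\Gamma$ is a finite sum of fields $A_b$. Indeed, near a point one can choose $m(m+1)/2$ distance functions so that the field is a combination of the $e_i\otimes e_i$ with smooth positive coefficients. One then uses a partition of unity made of squares, as in [14].

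Suppose that $\sum A_b=sI$ with $s$ constant. By (5.1),
$$\lim\Big\|\sum B_b-sI\Big\|^2\le ms^2-2ms^2+ms^2=0 .$$
So equality holds in (5.1) for each pair of beams in the sum. Any two beams occur in such a sum, because $sI-A_b-A_{b'}>0$ for large $s$.

Consequently, $A_b\mapsto B_b$ extends to a map $A\mapsto B[A]$ on smooth symmetric fields, which is well defined and linear modulo $\simeq$. It satisfies
$$\lim\langle B[A],B[A']\rangle=\langle A,A'\rangle,\qquad B[I]\simeq I.$$
If $A\ge0$, then $A+\varepsilon I$ is a sum of fields $A_b$ for each $\varepsilon>0$, so $B[A]$ can be chosen nonnegative. For any $A$, we can therefore choose $B[A]$ with eigenvalues bounded by $\|A\|_\infty$.

*Step 2: Scalar fields go to scalar fields.* We claim that for each beam there is a bounded function $t$ with $B[a^2I]\simeq tI$ and $\operatorname{tr}B_b\simeq t$. This is trivial for $m=1$. For $m=2$, put
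$$S=B[a^2I],\quad S_1=B[a^2(e\otimes e-e^\perp\otimes e^\perp)],\quad S_2=B[a^2(e\otimes e^\perp+e^\perp\otimes e)].$$
Let $S'$ be $S_1$, $S_2$ or $(S_1+S_2)/\sqrt2$. The fields $S\pm S'$ are images of orthogonal nonnegative fields. Nonnegative matrices satisfy $|BB'|^2\le|B||B'|\operatorname{tr}(BB')$, so
$$(S+S')(S-S')\simeq0 .$$

Consider symmetric $2\times2$ matrices that solve these three equations exactly. Separating symmetric and antisymmetric parts gives
$$[S,S_i]=0,\qquad S_i^2=S^2,\qquad S_1S_2+S_2S_1=0 .$$
If $S$ were not scalar, $S_1$ and $S_2$ would commute. Then $S_1S_2=0$ and $S^4=0$, a contradiction. So $S$ is scalar. Moreover $\operatorname{tr}S_1=0$, since either $S_1=0$ or $S_2S_1S_2^{-1}=-S_1$.

By compactness, the same conclusions hold approximately for bounded approximate solutions. As $B_b\simeq(S+S_1)/2$, the claim follows. By linearity, $B[\phi I]\simeq t_\phi I$ for each $\phi\in C^\infty(\Gamma)$, with $t_\phi$ bounded.

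*Step 3: Compactness.* By (5.2) and (4.2), $\nabla t_\phi$ is the sum of a term bounded in $L^1$ and a term tending to zero in $H^{-1}$. Write
$$t_\phi=(1-\Delta)^{-1}(t_\phi-\operatorname{div}\nabla t_\phi).$$
Operators of negative order are compact on $L^1$, so $t_\phi$ converges in $L^1$. Being bounded, it also converges in $L^2$. Call the limit $\mathcal U\phi$.

The map $\mathcal U$ extends to a positive linear isometry $L^2(\Gamma)\to L^2(\Sigma)$ with $\mathcal U1=1$. It is classical that such an operator comes from a point map; we recall why. For a measurable set $\Omega$, the functions $\mathcal U\mathbf 1_\Omega$ and $1-\mathcal U\mathbf 1_\Omega$ are nonnegative and orthogonal. So $\mathcal U$ preserves indicator functions and their disjointness, and is multiplicative on $L^\infty$.

Put $\Theta=(\mathcal Ux_1,\dots,\mathcal Ux_d)$. Then $\mathcal U\phi=\phi\circ\Theta$ for polynomials, and hence for all continuous $\phi$ on $\mathbb R^d$. The choice $\phi=\operatorname{dist}(\cdot,\Gamma)$ shows that $\Theta$ has values in $\Gamma$. The identity $\langle\mathcal U\phi,1\rangle=\langle\phi,1\rangle$ shows that it preserves measure. Step 2 now gives the second part of (5.3).

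*Step 4: The energy bound.* Fix beams $(\zeta_i,\varphi_i)$ with $\sum\zeta_i^2e_i\otimes e_i=I$. Let $a>0$ be smooth, and put $\tilde a=a\circ\Theta$. Sum (5.2) over the beams $(a\zeta_i,\varphi_i)$ and test against a smooth tangent field $V$. By (4.2) and the Cauchy–Schwarz inequality, we get in the limit
$$\Big|\int\tilde a^2\operatorname{div}V\Big|\le2\big(\|\nabla a\|+C\|a\|\big)\|\tilde aV\|,$$
with $C$ independent of $a$. Hence $\tilde a\in H^1$ and $\|\nabla\tilde a\|\le\|\nabla a\|+C\|a\|$. In particular $\Theta\in H^1$.

Apply this bound to $a=(2+\cos Nx_i)/N$ and to $a=(2+\sin Nx_i)/N$. Adding the squares and letting $N\to\infty$ gives $\|\nabla\Theta_i\|^2\le\|\nabla x_i\|^2$. Since $\sum_i|\nabla x_i|^2=m$, the proof is complete. ∎

### 5.3 Propagation along geodesics

Put $c=|\Sigma|/|\Gamma|$ and $\mathcal J=|\det d\Theta|$. A Sobolev map is Lipschitz on each of countably many Borel sets whose union $\Sigma^\circ$ has full measure, and the area formula holds on $\Sigma^\circ$. The image of $\Sigma^\circ\cap\{\mathcal J=0\}$ is null. As $\Theta$ preserves measure, this set is itself null, and we remove it from $\Sigma^\circ$.

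By the area formula, the fiber $Z_x=\Sigma^\circ\cap\Theta^{-1}(x)$ is countable for almost every $x$. The normalized area of $\Sigma$ disintegrates into the probability measures
$$\sigma_x=\sum_{p\in Z_x}\frac{\delta_p}{c\,\mathcal J(p)}.\tag{5.4}$$

Geodesics have unit speed, and their velocities are regarded as vectors of $\mathbb R^d$. For $d=3$, let $t_*$ be a quarter of the smaller of the injectivity radii of $\Gamma$ and $\Sigma$. For $d=2$, let $t_*=\infty$.

**Lemma 5.2.** *For almost every initial vector and almost every length $t<t_*$, the geodesic $\gamma:[0,t]\to\Gamma$, with endpoints $x$ and $y$, satisfies*
$$|\dot\gamma(0)\cdot\dot\gamma(t)|^2\le\sum_{p\in Z_x}\sigma_x(\{p\})\,\sup_{\tilde\gamma}|\dot{\tilde\gamma}(0)\cdot\dot{\tilde\gamma}(t)|^2.\tag{5.5}$$
*The supremum is over the geodesics of $\Sigma$ of length $t$ from $p$ to $Z_y$. It is zero if there are none.*

*Proof.* We may assume the following.

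* The points $x$ and $y$ are Lebesgue points of $z\mapsto\int\phi\,d\sigma_z$ for all $\phi\in C(\Sigma)$.
* No geodesic of length $t$ or $2t$ has both ends in $Z_x$, or both ends in $Z_y$.
* If $d=2$, then $2t$ is not a multiple of the length of the membrane containing $\gamma$.

Indeed, for fixed $x$ the condition on $Z_x$ excludes only countably many $t$. The condition on $Z_y$ is the same condition for the reversed geodesic.

*Step 1: A beam with two bumps.* Choose $\varphi$ with $\nabla\varphi=\dot\gamma$ at $x$ and $y$. For $d=3$ we take a distance function, smooth near $\gamma$. For $d=2$ we take an arclength coordinate near each endpoint.

Let $a_1\ge0$ be a bump of small radius at $x$, of fixed profile, with $\|a_1\|=1$. Let $a_2$ be its transport for time $t$, as a half-density, along the geodesics with initial velocity $\nabla\varphi$. Consider the beam $b=(a_1+a_2,\varphi)$.

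By geometric optics, $e^{-itP}$ moves the two exponential components of $v_j^0$ in opposite directions. It transports their amplitudes as half-densities, up to a constant phase and a smooth unimodular factor independent of $h$. The two components contribute equally to $\langle e^{-itP}v_j^0,v_j^0\rangle$, because $P$ is real and symmetric. Hence the limit in $h$ of the modulus of this quantity tends to $|\dot\gamma(0)\cdot\dot\gamma(t)|$ as the radius tends to zero.

*Step 2: The competitor.* Let $\Phi_t$ be the geodesic flow, and let $\xi$ and $\xi_t$ be the velocities at times $0$ and $t$. Let $\vartheta$ be the semiclassical measure of $u_j$ at scale $h_j$, where $b_j=b$. It is carried by the unit sphere bundle, and it is even in $\xi$ because $u_j$ is real. Its projection to the base is the weak limit of $|v_j|^2$.

By Egorov's theorem,
$$\langle e^{-itP}v_j,v_j\rangle=\langle\operatorname{Op}_{h_j}(\xi\cdot\xi_t)u_j,\,e^{itP}u_j\rangle+o(1),$$
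and $e^{itP}u_j$ has the measure $\vartheta_t=(\Phi_{-t})_*\vartheta$. By the Cauchy–Schwarz inequality for the joint semiclassical measure, the limiting modulus is at most
$$\frac12\int|\xi\cdot\xi_t|\,\big(F\,d\vartheta+F^{-1}d\vartheta_t\big)$$
for each positive continuous function $F$.

This bound is linear in $\vartheta$. It therefore survives averaging over $j$, the limits in $q$ and $\mathcal F$, and the shrinking of the bumps. By (5.3), we obtain an even measure on the unit sphere bundle of $\Sigma$, still denoted $\vartheta$, whose projection is $\sigma_x+\sigma_y$. Using (4.3) and Step 1, and minimizing over $F$, we find
$$|\dot\gamma(0)\cdot\dot\gamma(t)|\le\int|\xi\cdot\xi_t|\sqrt{d\vartheta\,d\vartheta_t}.$$

*Step 3: Counting geodesics.* Only the countably many geodesics of length $t$ with both ends in $Z_x\cup Z_y$ contribute. Each has one end in each fiber. By evenness, the right side equals
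$$\sum_{\tilde\gamma:\,Z_x\to Z_y}|\dot{\tilde\gamma}(0)\cdot\dot{\tilde\gamma}(t)|\,\sqrt{2\vartheta(\{\dot{\tilde\gamma}(0)\})}\,\sqrt{2\vartheta(\{\dot{\tilde\gamma}(t)\})}.$$
No two of these geodesics leave one point, or reach one point, in opposite directions. Otherwise they would form an excluded geodesic of length $2t$.

By evenness again, the numbers $2\vartheta(\{\dot{\tilde\gamma}(0)\})$ with $\tilde\gamma(0)=p$ sum to at most $\sigma_x(\{p\})$. The numbers $2\vartheta(\{\dot{\tilde\gamma}(t)\})$ sum to at most one. The Cauchy–Schwarz inequality gives (5.5). ∎

**Proposition 5.3.** *The number $c$ is an integer, and $\Theta$ is a smooth local isometry with $c$ sheets.*

*Proof.* The left side of (5.5) is at least $1-Ct^2$. So, for almost every $x$ and each $p\in Z_x$, we have the following lifting property:

$(*)$ *for almost every $y$ whose distance $t<t_*$ from $x$ satisfies $Ct^2<\sigma_x(\{p\})$, some point of $Z_y$ is within distance $t$ of $p$.*

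Thus $\Theta(\Sigma^\circ\cap B(p,t))$ covers almost all of $B(x,t)$ for small $t$. The area formula and Lebesgue differentiation give $\mathcal J\ge1$ almost everywhere. Since $|d\Theta|^2\ge m\mathcal J^{2/m}$, the bound (5.3) forces $d\Theta$ to be orthogonal almost everywhere.

In particular $\Theta$ is $1$-Lipschitz on each membrane. All the weights in (5.4) equal $1/c$, so $c$ is an integer and the radius in $(*)$ is uniform. By continuity there is a small $t_0>0$ such that
$$\Theta(\overline B(p,t_0))\supset\overline B(\Theta(p),t_0)\quad\text{for every }p\in\Sigma.$$

We finish with the usual lifting argument for submetries; compare [7]. Let $x=\Theta(p)$. For each unit vector $\xi$ at $x$, the inclusion and the Lipschitz bound give a unit vector $\tilde\xi$ at $p$ with $\Theta(\exp_pt_0\tilde\xi)=\exp_xt_0\xi$. By uniqueness of short minimizing geodesics,
$$\Theta(\exp_ps\tilde\xi)=\exp_xs\xi\qquad(0\le s\le t_0).$$
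Letting $s\to0$, we see that $\xi\mapsto\tilde\xi$ does not decrease distances. Such a map between isometric compact metric spaces is a surjective isometry. So $\Theta$ is orthogonal in normal coordinates, and hence smooth. ∎

### 5.4 From local isometry to congruence

**Proposition 5.4.** *If $\Gamma$ is real analytic and (H) holds, then $\Sigma\in\mathcal C$ is a multiple of $\Gamma$.*

*Proof.* The geodesics in (5.5) are now the $c$ lifts $\gamma_1,\dots,\gamma_c$ of $\gamma$. By continuity,
$$|\dot\gamma(0)\cdot\dot\gamma(t)|^2\le\frac1c\sum_{i=1}^c|\dot\gamma_i(0)\cdot\dot\gamma_i(t)|^2\tag{5.6}$$
for all geodesics of length $t<t_*$. It suffices to show that $\Theta$ is a congruence on each membrane of $\Sigma$.

*The case $d=2$.* Parametrize a membrane of $\Gamma$ periodically by arclength. Let $\theta(s)$ be its tangent angle, and let $\theta_i(s)$ be those of the lifts. Then (5.6) reads
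$$\frac1c\sum_i\sin^2(\theta_i(s)-\theta_i(s'))\le\sin^2(\theta(s)-\theta(s'))\qquad(s,s'\in\mathbb R).$$
Hence $\theta_i=F_i(\theta)$ modulo $\pi$, where the $F_i$ are Lipschitz maps of $\mathbb R/\pi\mathbb Z$ with $\frac1c\sum(F_i')^2\le1$.

Embedded closed curves have nonzero turning number, so each $F_i$ has nonzero degree. The mean of $(F_i')^2$ is therefore at least one, with equality only if $F_i'$ is identically $1$ or identically $-1$. Thus $\theta_i=\pm\theta+\text{const}$, as required.

*The case $d=3$.* Identify tangent planes by $d\Theta$, and let $\mathrm{II}$ denote the second fundamental forms. The terms of order $t^2$ in (5.6) give
$$\frac1c\sum_{p\in\Theta^{-1}(x)}\mathrm{II}_p(\xi,\xi)^2\le\mathrm{II}_x(\xi,\xi)^2\qquad(\xi\in T_x\Gamma).\tag{5.7}$$
By Gauss's theorem, $\det\mathrm{II}_p=\det\mathrm{II}_x$.

If this determinant is negative, each $\mathrm{II}_p$ vanishes on the two null lines of $\mathrm{II}_x$. Hence $\mathrm{II}_p=\pm\mathrm{II}_x$.

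If it is positive, change signs to make all the forms positive, and choose a basis in which $\mathrm{II}_x$ is the identity. The mean of $\mathrm{II}_p(\xi,\xi)$ over the unit circle of this basis is $\frac12\operatorname{tr}\mathrm{II}_p$. This is at least one, with equality only if $\mathrm{II}_p=\mathrm{II}_x$. Averaging (5.7) forces equality.

The Gauss curvature of a closed analytic surface is nonzero on a dense set. So each membrane of $\Sigma$ is covered by the closures of two open sets, on which $\mathrm{II}_\Sigma=\Theta^*\mathrm{II}_\Gamma$ and $\mathrm{II}_\Sigma=-\Theta^*\mathrm{II}_\Gamma$ respectively. At a point of both closures, $\Theta^*\mathrm{II}_\Gamma$ would vanish to infinite order, which is impossible by analyticity. One sign therefore holds on the whole membrane. By the uniqueness part of Bonnet's theorem, $\Theta$ is a congruence there. ∎

### 5.5 Proof of Theorem 2.1

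For a bounded class $\mathcal C$, let $\mathcal B_{\mathcal C}$ be the set of $\Gamma\in\mathcal M$ that have the same measure as some element of $\mathcal C$. This set is closed, because $\mathcal C$ is compact in $C^2$. Its boundary is therefore closed and nowhere dense.

Each interior point of $\mathcal B_{\mathcal C}$ satisfies (H). By Proposition 5.4, the analytic interior points have a multiple in $\mathcal C$. By density and compactness, so do all interior points.

Consider the countably many bounded classes with rational parameters $\eta,N_0,\varepsilon_0$ and with $\Sigma_0$ in a fixed countable dense subset of $\mathcal M$. Define
$$\mathcal G=\mathcal M\setminus\bigcup_{\mathcal C}\partial\mathcal B_{\mathcal C}.$$
By Baire's theorem this is a dense $G_\delta$ set.

Let $\Gamma\in\mathcal G$, and let $\Gamma'$ satisfy (2.1). Approximating $\Gamma'$ in $C^2$ by smooth configurations, we find classes $\mathcal C_k\ni\Gamma'$ in our family whose parameters $\varepsilon_0$ tend to zero. Then $\Gamma$ belongs to $\mathcal B_{\mathcal C_k}$, and hence to its interior. So each $\mathcal C_k$ contains a multiple of $\Gamma$.

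These multiples converge to $\Gamma'$ in the Hausdorff distance, membrane by membrane. Along a subsequence, the matching of the membranes is fixed and the congruences converge. Thus $\Gamma'$ is a multiple of $\Gamma$. Since $|\Gamma'|=c|\Gamma|$, it is a $c$-fold multiple. ∎

## 6 Concluding remarks

We have shown that the identification of cells from spectra proposed in [3] is possible for generic shapes, in three dimensions as well as two, even after averaging over orientations.

The restriction to finitely many membranes is necessary. For a sphere of radius $R$ in $\mathbb R^d$ one has $Pn=\frac{2(d-1)}{dR}\,n$, so its measure is a single atom. Every $\mu_\Gamma$ is a sum of atoms in $(0,\infty)$. Hence every dilute spectrum is also that of a mixture of spheres with countably many radii.

The theorem does not say that a prescribed shape belongs to $\mathcal G$, and it gives no modulus of stability. It does not locate the membranes relative to one another. These questions remain open, as does the case of different admittivities inside and outside the cells.

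## Appendix A. Proof of Lemma 3.2

We use the Schauder and $L^p$ estimates [6, 10] for the transmission problem
$$\Delta U=0,\qquad \partial_nU|_+=\partial_nU|_-,\qquad 2\partial_nU+U|_--U|_+=w,$$
pulled back to a fixed smooth configuration. They give the following for $k\ge2$ and $g$ in a bounded subset of $C^{k,\eta}$ with $\|g\|_\infty\le2\varepsilon_0$. The operator $I+P_g:C^{k,\eta}\to C^{k-1,\eta}$ is an isomorphism. It and its inverse $R_g$ are uniformly bounded, and Lipschitz in $g\in C^{k,\eta}$. For $k=2$, the usual bootstrap bounds $R_g^5:L^2\to C^{2,\eta}$ uniformly.

*Step 1: A bound on the measure.* Write $\rho=\rho_h$ and fix an integer $s$. On $\Gamma$, put $w=(I+P)^sn$. Then $n_f-R_f^sw=O(\rho)$ in $C^{6,\eta}$, so $\|(I+P_f)^5(n_f-R_f^sw)\|\le C_s\rho$. Therefore
$$\int\min\{(1+\lambda)^{2s},\ \rho^{-2}(1+\lambda)^{10}\}\,d\mu_{\Gamma[f]}(\lambda)\le C_s .$$
The same bound holds for $\Gamma_h'=\Sigma_0[g]$. Split $n_g$ spectrally according to which term attains the minimum, and take $s=k+5$. For each $k$ we get
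$$n_g=R_g^kw_k+O(\rho)\quad\text{in }C^{2,\eta},\qquad\|w_k\|_{C^{2,\eta}}\le C_k.\tag{A.1}$$

*Step 2: Induction.* Let $\mathcal A_k$ consist of the families that are the sum of a family bounded in $C^{k,\eta}$ and a family that is $O(\rho)$ in $C^{2,\eta}$. This class is stable under composition with smooth functions, and $g\in\mathcal A_2$.

Suppose that $g=g_k+O(\rho)\in\mathcal A_k$. In (A.1) we may replace $R_g$ by $R_{g_k}$, so $n_g\in\mathcal A_k$. The gradient $\nabla g$ is a smooth function of $(x,g,n_g)$, because $n_g\cdot n$ is bounded below. Hence $\nabla g\in\mathcal A_k$, and
$$g=(1-\Delta)^{-1}(g-\operatorname{div}\nabla g)\in\mathcal A_{k+1}.$$
So $g\in\mathcal A_k$ for all $k$. With $f=0$ and $\rho=0$, the same argument bounds $\mathcal I$ in every $C^k$. Since $\mathcal I$ is closed, this proves (i).

*Step 3: One smooth approximation.* Let $S_\Lambda$ be standard mollifiers at scale $1/\Lambda$. By Step 2,
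$$\|g-S_\Lambda g\|_{C^{2,\eta}}\le C_k(\Lambda^{2-k}+\rho),\qquad\|S_\Lambda g\|_{C^{k,\eta}}\le C_k(1+\rho\Lambda^{k-2}).$$
Let $\Lambda_h\ge1$ be the first dyadic number for which the first norm is at most $\rho/h$. By minimality, $\rho\Lambda_h^{k-2}$ is bounded as $h\to0$, for each $k$.

Hence $\Sigma_h=\Sigma_0[S_{\Lambda_h}g]$ is bounded in $C^\infty$, and $\Gamma_h'$ is a normal graph over it of size $O(\rho/h)$ in $C^2$. A subsequence of $\Sigma_h$ converges in $\mathcal M$. Its limit belongs to $\mathcal I$ by continuity of $\mu$. ∎

## Appendix B. A non-concentration inequality

**Lemma B.1.** *Let $\Sigma_h$ converge in $\mathcal M$, let $u$ live on $\{1\}$, and let $\psi_0$ be as in §4.3. Then*
$$\|u\|_4^2\le C\|\psi_0(hP)(u^2)\|+o(1),$$
*with an absolute constant $C$.*

*Proof.* First let $w$ be a Schwartz function on $\mathbb R^m$ whose Fourier transform is supported in $\{||\xi|-1|\le1/\Lambda\}$. For a unit vector $\theta$, put $w_\theta=e^{\Lambda(\theta\cdot D-1)}w$, where $D=-i\nabla$. Then $w_\theta^2=e^{\Lambda(\theta\cdot D-2)}(w^2)$. By Plancherel's theorem,
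$$\|w_\theta\|_4^2\le e^2\,\|\mathbf 1_{\{|D|\ge1.9\}}(w^2)\|_2+e^{-\Lambda/10}\|w\|_4^2 .$$

The average of $w_\theta$ over $\theta$ is $\beta(D)w$, for a radial function $\beta$. On $\{||\xi|-1|\le2/\Lambda\}$ we have $\beta\ge1/(C\Lambda)$, and the derivatives of $\beta$ of order $k$ are $O(\Lambda^k)$. So $1/\beta$, cut off to this annulus, is the Fourier transform of a function with $L^1$ norm at most $C\Lambda^C$. Thus $\|w\|_4\le C\Lambda^C\sup_\theta\|w_\theta\|_4$.

Fix $\Lambda$ so large that the exponentially small term can be absorbed. We obtain
$$\|w\|_4^2\le C\|\mathbf 1_{\{|D|\ge1.9\}}(w^2)\|_2.\tag{B.1}$$

Now take a finite partition $\sum\zeta_i^4=1$, subordinate to charts in which the metrics are within $1/(10\Lambda)$ of the Euclidean one. By (F2), the rescaled inequality (B.1) applies to $\zeta_iu$, up to $O(h^\infty)$. The function $(1-\psi_0)(hP)(u^2)$ lives on $[0,1.8]$, so it contributes $O(h^\infty)$ to the right side. Hence
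$$\|\zeta_iu\|_4^2\le C\|\zeta_i^2\,\psi_0(hP)(u^2)\|+O(h^\infty).$$
Squaring and summing over $i$ proves the lemma. ∎
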